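\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dual}{\widehat}
\newcommand{\ext}{\widehat{A}_G}
\newcommand{\comm}[2]{[\![#1,#2]\!]}
\newcommand{\relT}{relative Property~\textup{(T)}}

\begin{document}

\title[Abelian extensions and nilpotent subgroups]
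{Relative Property (T) for Abelian Extensions and Nilpotent Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subseteq H$ be closed subgroups of a locally compact group~$G$, with $A$ abelian and normal, and suppose $(G/A,H/A)$ has \relT. Chatterji, Morris, and Shah deduced \relT\ for the commutator subgroup of~$H$, provided that all $H$-invariant finite measures on the dual of~$A$ are carried by fixed points. We replace this proviso by a necessary and sufficient condition. The condition comes from a characterization of \relT\ for every abelian or nilpotent normal subgroup, whether or not the extension splits. We also find the best constants, in arbitrary topological groups. Their theorem costs a factor of~$2$ in the Kazhdan constant. Passing from the abelianization to a nilpotent normal subgroup of class~$c$ costs $2^{c-1}$ in the Kazhdan angle. If the subgroup is connected and locally compact, it costs only $\sqrt2$ in the Kazhdan constant, for every~$c$.
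\end{abstract}

\subjclass[2020]{22D10, 22D55}
\keywords{relative Property (T), nilpotent subgroup, non-split extension, Kazhdan constant, fibered tensor product}
\maketitle

\section{Introduction}

A closed subgroup~$H$ of a locally compact group~$G$ forms a pair $(G,H)$ with \emph{\relT} when no unitary representation of~$G$ can have almost-invariant vectors without having a nonzero vector fixed by~$H$. (See \cite{BHV,Cornulier,Jolissaint} for background.) The classical examples, beginning with $\bigl(\mathrm{SL}(2,\RR)\ltimes\RR^2,\RR^2\bigr)$, involve an abelian normal subgroup. For semidirect products, that case was settled by Y.~Cornulier and R.~Tessera \cite{CT} and, for discrete groups, by A.~Ioana \cite{Ioana}, building on work of M.~Burger \cite{Burger}. I.~Chatterji, D.~W.~Morris, and R.~Shah \cite{CMS} then reduced nilpotent normal subgroups to abelian ones.

\begin{notation}
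Locally compact groups are taken to be second countable. Other topological groups need only be Hausdorff. We write $N^{(1)}$ for the closure of $[N,N]$, and $N^{ab}=N/N^{(1)}$. If $H$ normalizes a locally compact abelian group~$A$, then $\dual A^H$ is the set of $H$-fixed points in the dual~$\dual A$. It is the annihilator of $[H,A]$.
\end{notation}

\begin{thm}[Chatterji--Morris--Shah {\cite[Thms.~1.5 and~1.2]{CMS}}]\label{CMS}
Let $G$ be locally compact.
\begin{enumerate}
\item Suppose $A\subseteq H$ are closed subgroups, $A$ is abelian and normal in~$G$, and $(G/A,H/A)$ has \relT. If $\dual A^H$ carries all $H$-invariant finite measures on~$\dual A$, then $(G,H^{(1)})$ has \relT.
\item For a closed, nilpotent, normal subgroup~$N$, \relT\ for $(G,N)$ is equivalent to \relT\ for $(G/N^{(1)},N^{ab})$.
\end{enumerate}
\end{thm}

The hypothesis on measures is a strong one. If $A$ is discrete, then Haar measure on~$\dual A$ is finite and invariant, so the hypothesis forces $A$ to be central in~$H$. Moreover, no condition on the $G$-space~$\dual A$ alone can be both necessary and sufficient (Example~\ref{NoModule}). We therefore enlarge the dual so that it remembers the extension.

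\begin{defn}\label{ExtDual}
Let $A$ be a closed, abelian, normal subgroup of a locally compact group~$G$. Let $\U$ be the group of measurable functions $G\to\TT$, modulo equality almost everywhere, with the topology of local convergence in measure. Let $G$ act by $(g\phi)(x)=\phi(g^{-1}x)$.
\begin{enumerate}
\item Let $\E$ be the set of all $\phi\in\U$ for which there is $r(\phi)\in\dual A$ with $a\phi=r(\phi)(a)\,\phi$ for all $a\in A$. The \emph{extended dual} of~$A$ is the quotient $\ext=\E/\TT$ by the constants. It is a Polish abelian group on which $G/A$ acts, and $r\colon\ext\to\dual A$ is a continuous, equivariant homomorphism.
\item A sequence $(\mu_n)$ of probability measures on~$\ext$ is \emph{admissible} if it converges weakly to the point mass~$\delta_1$ at the identity, and the total variation $\|g\mu_n-\mu_n\|$ tends to~$0$ uniformly on compact subsets of~$G$.
\end{enumerate}
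\end{defn}

\begin{thm}\label{Abelian}
Let $A$ be a closed, abelian, normal subgroup of a locally compact group~$G$, and let $B$ be a subgroup of~$A$, with annihilator $B^\perp\subseteq\dual A$. Then $(G,B)$ has \relT\ if and only if $r_*\mu_n(B^\perp)\to1$ for every admissible sequence $(\mu_n)$ on~$\ext$.
\end{thm}

For a semidirect product and $B=A$, this is the criterion of Cornulier and Tessera (Remark~\ref{Split}). For a non-split extension, their condition is only sufficient for \relT, and we know of no earlier characterization.

\begin{cor}\label{NilpCriterion}
Let $N$ be a closed, nilpotent, normal subgroup of a locally compact group~$G$. Then $(G,N)$ has \relT\ if and only if $r_*\mu_n(\{1\})\to1$ for every admissible sequence on the extended dual of $N^{ab}$ in $G/N^{(1)}$.
\end{cor}

Our main theorem determines exactly when the conclusion of Theorem~\ref{CMS}(1) holds.

\begin{thm}\label{Main}
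Let $A\subseteq H$ be closed subgroups of a locally compact group~$G$, with $A$ abelian and normal in~$G$. If $(G/A,H/A)$ has \relT, then the following are equivalent:
\begin{enumerate}
\item $(G,H^{(1)})$ has \relT.
\item $(G,[H,A])$ has \relT.
\item $r_*\mu_n(\dual A^H)\to1$ for every admissible sequence $(\mu_n)$ of $H$-invariant measures on~$\ext$.
\end{enumerate}
The equivalence of \textup{(1)} and~\textup{(2)} remains true if $A$ is not abelian.
\end{thm}

Under the hypothesis of Theorem~\ref{CMS}(1), every term of the sequence in~(3) equals~$1$. The same ideas extend Serre's theorem \cite[Thm.~1.7.11]{BHV} from central extensions to all abelian extensions.

\begin{cor}\label{Serre}
Let $A$ be a closed, abelian, normal subgroup of a locally compact group~$G$, such that $G/A$ has Property~\textup{(T)}. Then $G$ has Property~\textup{(T)} if and only if $\delta_1$ is not a weak limit of $G$-invariant probability measures on~$\ext$ that vanish on $\ker r$.
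\end{cor}

We turn to constants. Here local compactness of~$G$ plays no role.

\begin{defn}
Let $L$ be a subgroup and $Q$ a nonempty subset of a topological group~$G$. For a vector~$\xi$ in a unitary representation~$\pi$, let $d_L(\xi)$ be the distance from~$\xi$ to the space of $L$-invariant vectors.
\begin{enumerate}
\item The \emph{Kazhdan constant} $\kappa(G,L;Q)$ is the largest $\kappa\in[0,\infty]$ such that $\kappa\,d_L(\xi)\le\sup_{g\in Q}\|\pi(g)\xi-\xi\|$ for all $\pi$ and~$\xi$.
\item For normal~$L$, the \emph{Kazhdan angle} $\theta(G,L;Q)$ is the infimum of
\[\sup_{g\in Q}\ \arccos\re\langle\pi(g)\xi,\xi\rangle\]
over unit vectors~$\xi$ in representations with no nonzero $L$-invariant vector. If such representations exist, then $\kappa=2\sin(\theta/2)$.
\end{enumerate}
The image of~$Q$ in a quotient of~$G$ is again called~$Q$.
\end{defn}

\begin{thm}\label{Constant}
Let $A\subseteq H$ be closed subgroups of a topological group~$G$, with $A$ normal in~$G$. For every~$Q$,
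\[\kappa(G,H^{(1)};Q)^{-2}\le\kappa(G,[H,A];Q)^{-2}+4\,\kappa(G/A,H/A;Q)^{-2}.\]
Suppose in addition that $A$ is abelian, and that
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{every continuous, positive definite function on~$A$ that is}\\
\text{invariant under conjugation by~$H$ is constant on $[H,A]$.}
\end{gathered}
\end{equation}
Then $\kappa(G,H^{(1)};Q)\ge\frac12\,\kappa(G/A,H/A;Q)$. The constants $4$ and~$\frac12$ are optimal.
\end{thm}

By Bochner's Theorem, \eqref{star} is the hypothesis of Theorem~\ref{CMS}(1) when $A$ is locally compact. In that setting, \cite[Rem.~4.3]{CMS} loses a factor of~$21$ in place of~$2$.

\begin{thm}\label{NilpConstant}
Let $N$ be a closed, normal subgroup of a topological group~$G$, and assume $N$ is nilpotent of class $c\ge1$.
\begin{enumerate}
\item For every~$Q$, we have $\theta(G,N;Q)\ge2^{1-c}\,\theta(G/N^{(1)},N^{ab};Q)$. For each~$c$, there is a finite group in which equality holds with both sides positive.
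\item If $N$ is connected and locally compact, then, for every~$Q$,
\[\kappa(G,N;Q)\ge\tfrac1{\sqrt2}\,\kappa(G/N^{(1)},N^{ab};Q).\]
No larger constant works for all Heisenberg groups~$N$.
\end{enumerate}
\end{thm}

\begin{rem}
Section~\ref{Tensor} refines the fibered tensor product of \cite[\S3]{CMS}, and the argument with Hilbert--Schmidt operators goes back to \cite{Jolissaint,NPS}. For a countable nilpotent group $G=N$, the rate in Theorem~\ref{NilpConstant}(1) appears in a codistance bound of Ershov, Jaikin-Zapirain, and Kassabov \cite[Thm.~2.8]{EJK}, who also estimate Kazhdan constants of central extensions. Sabatini \cite[\S5.1]{Sabatini} has a bound close to Theorem~\ref{Constant} for central extensions of finite perfect groups. Bekka and Guivarc'h \cite{BG} reduce the existence of a spectral gap on a nilmanifold to its torus factor. Dumas and Vergara \cite{DV} extend Theorem~\ref{CMS}(1) to uniformly bounded representations, for normal~$H$, and retain the hypothesis on measures. Our use of Gaussian variables is inspired by Connes and Weiss \cite{CW}.
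\end{rem}

The paper is arranged as follows. Section~\ref{Pairs} collects standard facts. Section~\ref{Tensor} builds two representations of $G/A$ from a representation of~$G$, and Section~\ref{Dual} passes between almost-invariant vectors and admissible sequences. Section~\ref{MainPf} proves Theorem~\ref{Main}, and Section~\ref{IntroPf} proves the remaining results above. Section~\ref{Subsets} allows $H$ to be a subset. Section~\ref{Other} compares split and non-split extensions.

\section{Relative Property (T) for pairs}\label{Pairs}

\begin{defn}
Let $G$ be locally compact. A sequence of unit vectors~$\xi_n$ in unitary representations~$\pi_n$ is \emph{almost invariant} if $\|\pi_n(g)\xi_n-\xi_n\|\to0$ uniformly on compact sets. For a subset~$S$ of~$G$, the pair $(G,S)$ has \emph{\relT} if, for every such sequence, the convergence is also uniform on~$S$.
\end{defn}

For closed subgroups, this agrees with the definition in the Introduction \cite[Thm.~1.2]{Jolissaint}, \cite[Thm.~2.2.3]{Cornulier}.

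Let $\varphi(g)=\langle\pi(g)\xi,\xi\rangle$, and let $L$ be a subgroup. The projection of~$\xi$ to the $L$-invariant vectors is the shortest vector in the closed convex hull of $\pi(L)\xi$. Consequently
\begin{equation}\label{dist}
d_L(\xi)\le\sup_{l\in L}\|\pi(l)\xi-\xi\|\le2\,d_L(\xi).
\end{equation}
So $(G,L)$ has \relT\ exactly when $d_L(\xi_n)\to0$ for all almost-invariant sequences. The squared length of the projection is
\begin{equation}\label{mean}
M_L(\varphi):=\|\xi\|^2-d_L(\xi)^2=\inf\sum\nolimits_{i,j}p_ip_j\,\varphi(l_j^{-1}l_i),
\end{equation}
where the infimum is over all finite convex combinations $\sum p_il_i$ of elements of~$L$.

\begin{lem}\label{Mean}\
\begin{enumerate}
\item $M_L(\varphi)$ depends only on $\varphi|_L$, is additive in~$\varphi$, and does not increase when $L$ is enlarged. If $\varphi\le\psi$ are real, then $M_L(\varphi)\le M_L(\psi)$.
\item Given $\varphi$ and~$L$, some countable subgroup $L_0\subseteq L$ has $M_{L_0}(\varphi)=M_L(\varphi)$.
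\item Suppose $L$ is countable, $\nu$ is a finite measure, and $(\varphi_\lambda)$ is a measurable family of positive definite functions on~$L$ with $\varphi_\lambda(e)=1$. Then $M_L\bigl(\int\varphi_\lambda\,d\nu\bigr)=\int M_L(\varphi_\lambda)\,d\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Additivity is seen by taking a direct sum. The rest of (1) and~(2) follows from~\eqref{mean}. For~(3), fix a symmetric probability measure~$p$ on~$L$ with full support. The self-adjoint contraction $\pi(p)$ fixes only the $L$-invariant vectors, and $-1$ is not an eigenvalue. Hence $M_L(\varphi)=\lim_k\int\varphi\,dp^{*k}$ for every~$\varphi$, and dominated convergence applies.
\end{proof}

\begin{notation}
Let $A$ be an abelian, normal subgroup of a topological group~$G$. Put $X=\dual A$ if $A$ is locally compact. Otherwise, let $X$ be the dual of~$A$ with $A$ made discrete. The action of~$G$ on~$X$ is $(g\lambda)(a)=\lambda(g^{-1}ag)$. A unitary representation~$\pi$ of~$G$ gives a regular projection-valued measure~$P$ on~$X$, with $\pi(a)=\int\lambda(a)\,dP(\lambda)$. Put $\nu_{\xi,\eta}=\langle P(\cdot)\xi,\eta\rangle$ and $\nu_\xi=\nu_{\xi,\xi}$.
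\end{notation}

For $g\in G$, a subgroup $B\subseteq A$, and vectors $\xi,\eta$, we have
\begin{equation}\label{spectral}
\begin{gathered}
\nu_{\pi(g)\xi,\pi(g)\eta}=g\,\nu_{\xi,\eta},\qquad d_B(\xi)^2=\nu_\xi(X\smallsetminus B^\perp),\\
\|\nu_\xi-\nu_\eta\|\le\|\xi-\eta\|\,\bigl(\|\xi\|+\|\eta\|\bigr).
\end{gathered}
\end{equation}

\section{Tensor squares and their invariant vectors}\label{Tensor}

In this section, $A$ is a closed, abelian, normal subgroup of a topological group~$G$, and $\pi$ is a unitary representation of~$G$.

\subsection{Two fibered constructions}
Given finitely many vectors, choose a finite regular measure~$\rho$ on~$X$ with respect to which their spectral measures are absolutely continuous. Put $(\xi\mid\eta)=d\nu_{\xi,\eta}/d\rho$ and $|\xi|=(\xi\mid\xi)^{1/2}$. With the convention $0/0=0$, define
\[K^\flat(\xi,\eta)=\int|\xi|\,|\eta|\,d\rho,\qquad
K^\sharp(\xi,\eta)=\int\frac{|(\xi\mid\eta)|^2}{|\xi|\,|\eta|}\,d\rho.\]
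The integrands are homogeneous of degree one in the densities, so the integrals do not depend on~$\rho$. For a nonzero vector~$\xi$, let
\[\varphi(g)=\langle\pi(g)\xi,\xi\rangle,\qquad
\varphi^\flat(g)=K^\flat(\pi(g)\xi,\xi),\qquad
\varphi^\sharp(g)=K^\sharp(\pi(g)\xi,\xi).\]

\begin{lem}\label{Kernels}
The functions $\varphi^\flat$ and $\varphi^\sharp$ are continuous and positive definite, and
\[|\varphi|\le\varphi^\flat\le\|\xi\|^2,\qquad|\varphi|^2/\|\xi\|^2\le\varphi^\sharp\le\varphi^\flat.\]
They are coefficients of cyclic representations $\pi^\flat,\pi^\sharp$ of~$G$, with cyclic vectors $\xi^\flat,\xi^\sharp$ of length $\|\xi\|$. The representation $\pi^\sharp$ is trivial on~$A$, and $\pi^\flat$ is trivial on the centralizer of~$A$. For all $g\in G$,
\[\|\pi^\flat(g)\xi^\flat-\xi^\flat\|\le\|\pi(g)\xi-\xi\|,\qquad
\|\pi^\sharp(g)\xi^\sharp-\xi^\sharp\|\le\sqrt2\,\|\pi(g)\xi-\xi\|.\]
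\end{lem}

\begin{proof}
For vectors $\xi_1,\dots,\xi_k$, the matrix $\bigl((\xi_i\mid\xi_j)\bigr)$ is positive semidefinite almost everywhere. So is its entrywise product with its complex conjugate. Thus both kernels are positive semidefinite. They are $G$-invariant by~\eqref{spectral}, so both functions are positive definite.

The bounds on $\varphi^\flat$ and $\varphi^\sharp$ follow from $|(\xi\mid\eta)|\le|\xi|\,|\eta|$ and two applications of Cauchy--Schwarz:
\[K^\flat(\xi,\eta)\le\|\xi\|\,\|\eta\|,\qquad
|\langle\xi,\eta\rangle|^2\le K^\sharp(\xi,\eta)\,K^\flat(\xi,\eta).\]
They give continuity at~$e$, and hence everywhere. They also give the last two inequalities, because
\[\|\xi\|^2-|\varphi|^2/\|\xi\|^2\le2\bigl(\|\xi\|^2-\re\varphi\bigr).\]
Finally, $(\pi(a)\xi\mid\xi)=\lambda(a)\,|\xi|^2$ for $a\in A$, and $\nu_{\pi(g)\xi}=\nu_\xi$ if $g$ centralizes~$A$. So $A$ fixes~$\xi^\sharp$, and its centralizer fixes~$\xi^\flat$. These subgroups are normal and the vectors are cyclic, which proves the assertions about triviality.
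\end{proof}

We put $0^\flat=0^\sharp=0$. The vector $\xi^\sharp$ corresponds to the vector $f'$ of \cite[Prop.~3.6]{CMS}, and $\xi^\flat$ is the square root of the spectral measure, as in \cite{Burger,CT}.

\subsection{Returning to the original representation}
We first treat a single fiber.

\begin{lem}\label{Fiber}
If $\psi$ is a positive definite function on a group~$L$, and $\psi(e)=1$, then
\[M_L(|\psi|^2)\le\tfrac12\bigl(1+M_{[L,L]}(\psi)\bigr).\]
If $L$ is nilpotent and divisible, then $M_L(|\psi|^2)\le M_{[L,L]}(\psi)$.
\end{lem}

\begin{proof}
Write $\psi(l)=\langle\sigma(l)v,v\rangle$, and let $p$ be the orthogonal projection to the line through~$v$. Then $|\psi|^2$ is the coefficient of~$p$ for the conjugation action on Hilbert--Schmidt operators. So $M_L(|\psi|^2)=\tr T^2$, where $T\ge0$ commutes with $\sigma(L)$ and lies in the closed convex hull of the conjugates of~$p$.

Let $q$ be the projection to the $[L,L]$-invariant vectors, and let $s=\|qv\|^2=M_{[L,L]}(\psi)$. Then $q$ commutes with $\sigma(L)$ and with~$T$. Lower semicontinuity of the trace gives
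\[\tr qT\le s,\qquad\tr(1-q)T\le1-s.\]
An eigenspace of $(1-q)T$ for a nonzero eigenvalue is finite-dimensional and $L$-invariant, and has no nonzero $[L,L]$-invariant vector. Its dimension is therefore at least~$2$, so the eigenvalue is at most $(1-s)/2$. Hence
\[\tr T^2\le s^2+\tfrac12(1-s)^2\le\tfrac12(1+s).\]

Suppose $L$ is nilpotent and divisible. The closure of its image in a finite-dimensional unitary group is a compact, nilpotent Lie group. It is connected, because $L$ has no nontrivial finite quotient, so it is a torus. Thus the eigenspaces above cannot exist, and $\tr T^2\le s^2\le s$.
\end{proof}

\begin{prop}\label{Return}
Let $H$ be a subgroup of~$G$ that contains~$A$.
\begin{enumerate}
\item We have $d_{H^{(1)}}(\xi)^2\le d_{[H,A]}(\xi)^2+2\,d_H(\xi^\sharp)^2$.
\item If $H$ is nilpotent and divisible, and centralizes~$A$, then $d_{H^{(1)}}(\xi)\le d_H(\xi^\sharp)$.
\item If \eqref{star} holds, then $d_{H^{(1)}}(\xi)^2\le2\,d_H(\xi^\sharp)^2$ and $d_{[H,A]}(\xi)\le d_H(\xi^\flat)$.
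\end{enumerate}
\end{prop}

\begin{proof}
Let $F=[H,A]^\perp$ be the set of $H$-fixed points in~$X$. Write $\xi=\zeta+\eta$, where $\zeta=P(F)\xi$. Every $H^{(1)}$-invariant vector lies in the range of $P(F)$, so
\[d_{[H,A]}(\xi)=\|\eta\|,\qquad d_{H^{(1)}}(\xi)^2=\|\eta\|^2+d_{H^{(1)}}(\zeta)^2.\]
Since $P(F)$ commutes with $\pi(H)$, we have $\varphi^\sharp_\xi=\varphi^\sharp_\zeta+\varphi^\sharp_\eta$ on~$H$. (Subscripts indicate the vector being used.) By Lemma~\ref{Mean}(1),
\[d_H(\xi^\sharp)^2=d_H(\zeta^\sharp)^2+d_H(\eta^\sharp)^2,\]
and the same holds with $\flat$ in place of~$\sharp$.

(1) It suffices to show $d_{H^{(1)}}(\zeta)^2\le2\,d_H(\zeta^\sharp)^2$. By Lemma~\ref{Mean}(2), there is a countable subgroup $L\subseteq H$ with $M_{[L,L]}(\varphi_\zeta)=M_{H^{(1)}}(\varphi_\zeta)$. The group~$H$ fixes $F$ pointwise, so we may take $\rho=\nu_\zeta$, and then
\[|\pi(l)\zeta|=1,\qquad(\pi(l)\zeta\mid\pi(k)\zeta)=(\pi(k^{-1}l)\zeta\mid\zeta)\]
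almost everywhere, for $k,l\in L$. So, for almost every~$\lambda$, the function $\psi_\lambda(l)=(\pi(l)\zeta\mid\zeta)(\lambda)$ is positive definite on~$L$, with $\psi_\lambda(e)=1$. On~$L$, we have $\varphi_\zeta=\int\psi_\lambda\,d\rho$ and $\varphi_\zeta^\sharp=\int|\psi_\lambda|^2\,d\rho$. Lemmas~\ref{Mean} and~\ref{Fiber} give
\[M_H(\varphi^\sharp_\zeta)\le\int M_L(|\psi_\lambda|^2)\,d\rho
\le\tfrac12\bigl(\|\zeta\|^2+M_{H^{(1)}}(\varphi_\zeta)\bigr).\]
Now subtract both sides from $\|\zeta\|^2$.

(2) Here $\zeta=\xi$. Enlarge $L$ to a countable divisible subgroup of~$H$, and repeat the argument with the second part of Lemma~\ref{Fiber}.

(3) It suffices to show $M_H(\varphi^\flat_\eta)=0$. Indeed, then $M_H(\varphi^\sharp_\eta)=0$ too, so $d_H(\eta^\flat)=d_H(\eta^\sharp)=\|\eta\|$.

The function $\varphi^\flat_\eta$ is the coefficient of $\sqrt{\nu_\eta}$ in the Hilbert space of half-densities on~$X$. Let $u$ be the projection of $\sqrt{\nu_\eta}$ to the $H$-invariant vectors. It is a limit of convex combinations of translates of $\sqrt{\nu_\eta}$. So the finite, $H$-invariant measure $|u|^2$ is absolutely continuous with respect to $\nu'=\sum_j2^{-j}h_j\nu_\eta$, for some sequence $(h_j)$ in~$H$. In particular, it vanishes on~$F$. The Fourier transform of~$\nu'$ is continuous on~$A$. So the representation of~$A$ on $L^2(\nu')$ is continuous, and hence so is the Fourier transform of~$|u|^2$. Now \eqref{star} implies that $|u|^2$ is carried by~$F$. Thus $u=0$.
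\end{proof}

\section{Almost-invariant vectors and the extended dual}\label{Dual}

In this section, $A$ is a closed, abelian, normal subgroup of a locally compact group~$G$. Fix a probability measure~$m$ on~$G$ that is equivalent to Haar measure. The metric $\int|\phi-\phi'|\,dm$ makes $\U$ a Polish group, and the translation action $G\times\U\to\U$ is jointly continuous \cite{Moore}. It follows that $\E$ is closed and $r$ is continuous, as was asserted in Definition~\ref{ExtDual}.

We say that two sequences of measures are \emph{asymptotic} if the total variation of their difference tends to~$0$. A sequence of probability measures that is asymptotic to an admissible one is admissible.

\begin{lem}\label{Improve}
Every admissible sequence $(\mu_n)$ is asymptotic to a sequence of $G$-quasi-invariant probability measures. If $H\supseteq A$ is a closed subgroup, and $(G/A,H/A)$ has \relT, then $(\mu_n)$ is also asymptotic to a sequence of $H$-invariant probability measures.
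\end{lem}

\begin{proof}
The measure $\int g\mu_n\,dm(g)$ is quasi-invariant. Its distance from~$\mu_n$ is at most $\int\|g\mu_n-\mu_n\|\,dm(g)$, which tends to~$0$. So we may assume that $\mu_n$ is quasi-invariant. Then $D_{n,g}=d(g\mu_n)/d\mu_n$ satisfies
\begin{equation}\label{RN}
\bigl\|\sqrt{D_{n,g}}-1\bigr\|_{L^2(\mu_n)}^2\le\|g\mu_n-\mu_n\|.
\end{equation}
Compact subsets of $G/A$ lift to compact subsets of~$G$. So the constant functions~$1$ form an almost-invariant sequence in the Koopman representations of $G/A$ on $L^2(\mu_n)$. By \relT, there are $H$-invariant unit vectors~$u_n$, for large~$n$, with $\|u_n-1\|\to0$. The measures $|u_n|^2\mu_n$ are as required.
\end{proof}

The next two propositions identify the spectral measures of almost-invariant sequences.

\begin{prop}\label{ToVectors}
For every admissible sequence $(\mu_n)$, there is an almost-invariant sequence $(\xi_n)$ such that $(\nu_{\xi_n})$ is asymptotic to $(r_*\mu_n)$.
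\end{prop}

\begin{proof}
We may assume $\mu_n$ is quasi-invariant. Let $\tilde\mu_n$ be the unique $\TT$-invariant measure on~$\E$ that projects to~$\mu_n$. It is quasi-invariant, with the same derivatives~$D_{n,g}$. Let $\pi_n$ be the Koopman representation on $L^2(\E,\tilde\mu_n)$, and put $f(\phi)=\int\overline\phi\,dm$. Then $|f|\le1$, and $\pi_n(a)f=r(\phi)(a)\,f$ for $a\in A$.

For a compact set $Q\subseteq G$, the functions
\[1-|f(\phi)|^2\qquad\text{and}\qquad\sup_{g\in Q}|f(g^{-1}\phi)-f(\phi)|^2\]
descend to bounded, continuous functions on~$\ext$ that vanish at the identity. So their integrals against~$\mu_n$ tend to~$0$. In particular, the norm $\|f\|_n$ of~$f$ in $L^2(\tilde\mu_n)$ tends to~$1$. Since $|f|\le1$, we also have
\[\|\pi_n(g)f-f\|_n\le\bigl\|\sqrt{D_{n,g}}-1\bigr\|_n+\|f\circ g^{-1}-f\|_n.\]
By \eqref{RN}, this tends to~$0$ uniformly on~$Q$. For large~$n$, take $\xi_n=f/\|f\|_n$. Its spectral measure is $r_*(|f|^2\mu_n)/\|f\|_n^2$.
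\end{proof}

The converse is the main point. The difficulty is to replace each fiber of a representation by a single line, in an equivariant way. We do this by choosing a random linear functional on the fiber and keeping only its phase.

\begin{prop}\label{ToMeasures}
For every almost-invariant sequence $(\xi_n)$, there is an admissible sequence $(\mu_n)$ such that $(r_*\mu_n)$ is asymptotic to $(\nu_{\xi_n})$.
\end{prop}

\begin{proof}
We may assume that each $\pi_n$ is a countably infinite multiple of a cyclic representation. Vectors of maximal spectral type for~$A$ are dense, so after a perturbation tending to~$0$ we may assume $\xi_n$ is such a vector. Drop the index~$n$, and put $\nu=\nu_\xi$ and $\epsilon(x)=\|\pi(x)\xi-\xi\|$. Then $\nu$ is quasi-invariant. We will construct a probability measure~$\mu$ on~$\ext$ with $r_*\mu=\nu$, such that
\begin{equation}\label{goal}
\|g\mu-\mu\|\le2\,\epsilon(g),\qquad
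\int\operatorname{dist}(\phi,\TT)\,d\mu(\phi)\le4\int\epsilon(x)^{2/3}\,dm(x).
\end{equation}
By dominated convergence, this proves the proposition.

\smallskip\noindent\emph{Step 1. Construction of~$\mu$.}
By spectral multiplicity theory, we may realize~$\pi$ on $L^2(\dual A,\nu;\ell^2)$, with $a\in A$ acting as multiplication by~$\lambda(a)$. Then $\|\xi(\lambda)\|=1$ almost everywhere. Choose a measurable $V\colon G\times\dual A\to\ell^2$ with $V(x,\cdot)=\pi(x)\xi$ for almost every~$x$. The spectral measure $x\nu$ of $\pi(x)\xi$ is equivalent to~$\nu$, so $V\ne0$ almost everywhere.

Let $w_1,w_2,\ldots$ be independent standard complex Gaussian variables, and put
\[Y_\lambda(x)=\sum\nolimits_j\overline{V_j(x,\lambda)}\,w_j,\qquad
\phi_\lambda(x)=\sgn Y_\lambda(x),\]
where $\sgn z=z/|z|$. For almost every $(x,\lambda)$, the series converges almost surely to a nonzero number. So, by Fubini's Theorem, $\phi_\lambda$ is a random element of~$\U$ for almost every~$\lambda$, and its law depends measurably on~$\lambda$.

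For each $a\in A$, we have $V(a^{-1}x,\lambda)=\overline{\lambda(a)}\,V(x,\lambda)$ almost everywhere, so $a\phi_\lambda=\lambda(a)\phi_\lambda$. Apply this to a countable dense subset of~$A$ and use continuity. We see that, for almost every~$\lambda$, almost surely $\phi_\lambda\in\E$ and $r(\phi_\lambda)=\lambda$. Let $\gamma_\lambda$ be the law of the image of~$\phi_\lambda$ in~$\ext$, and put $\mu=\int\gamma_\lambda\,d\nu(\lambda)$. Then $r_*\mu=\nu$.

\smallskip\noindent\emph{Step 2. Almost invariance.}
Fix $g\in G$, and let $c(\lambda)>0$ be the value of $d(g\nu)/d\nu$ at~$g\lambda$. By~\eqref{spectral}, any two vectors $\zeta,\zeta'$ satisfy
\[\bigl\langle(\pi(g)\zeta)(g\lambda),(\pi(g)\zeta')(g\lambda)\bigr\rangle
=c(\lambda)\,\langle\zeta(\lambda),\zeta'(\lambda)\rangle\]
for almost every~$\lambda$. So, for every~$k$ and almost every $(\lambda,x_1,\dots,x_k)$, the covariance matrix of $\bigl(Y_{g\lambda}(gx_i)\bigr)_i$ is $c(\lambda)$ times that of $\bigl(Y_\lambda(x_i)\bigr)_i$. These are centered, circularly symmetric Gaussian vectors, and $\sgn$ ignores positive scalars. Hence $\bigl(\phi_{g\lambda}(gx_i)\bigr)_i$ and $\bigl(\phi_\lambda(x_i)\bigr)_i$ have the same law.

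The law of a random element~$\phi$ of $\U\subseteq L^2(m)$ is determined by the joint moments of the bounded variables $\int\phi u\,dm$ and their conjugates, for $u\in L^2(m)$. By Fubini's Theorem, these moments agree for $g^{-1}\phi_{g\lambda}$ and~$\phi_\lambda$. Thus $g\gamma_\lambda=\gamma_{g\lambda}$ for almost every~$\lambda$. Therefore $g\mu=\int\gamma_\lambda\,d(g\nu)$, so
\[\|g\mu-\mu\|\le\|g\nu-\nu\|\le2\,\epsilon(g).\]

\smallskip\noindent\emph{Step 3. Concentration.}
Put $Z_\lambda=\sum_j\overline{\xi_j(\lambda)}\,w_j$, and let $\EE$ denote the average over both $\lambda$ and the~$w_j$. The variable $Z_\lambda$ is a standard complex Gaussian, so $|Z_\lambda|<t$ with probability at most~$t^2$. For almost every~$x$, we have $\EE|Y_\lambda(x)-Z_\lambda|^2=\epsilon(x)^2$. Since $|\sgn y-\sgn z|\le2|y-z|/|z|$, it follows that
\[\EE\,|\phi_\lambda(x)-\sgn Z_\lambda|\le2t^2+2\epsilon(x)/t\qquad\text{for all }t>0.\]
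Optimizing in~$t$ bounds the left side by $4\epsilon(x)^{2/3}$. As $\sgn Z_\lambda$ does not depend on~$x$, integration over~$x$ completes the proof of~\eqref{goal}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Abelian}]
By \eqref{dist} and~\eqref{spectral}, the pair $(G,B)$ has \relT\ exactly when $\nu_{\xi_n}(B^\perp)\to1$ for all almost-invariant sequences. Now apply Propositions~\ref{ToVectors} and~\ref{ToMeasures}.
\end{proof}

\section{Proof of the main theorem}\label{MainPf}

The following comparison needs neither local compactness nor commutativity.

\begin{thm}\label{Compare}
Let $A$ be a closed, normal subgroup of a topological group~$G$, and let $\xi$ be a vector in a unitary representation~$\pi$ of~$G$. There is a vector~$\xi'$ in a unitary representation~$\pi'$ of $G/A$, such that $\|\xi'\|=\|\xi\|$ and
\begin{align*}
\|\pi'(g)\xi'-\xi'\|&\le\sqrt2\,\|\pi(g)\xi-\xi\|&&\text{for all }g\in G,\\
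d_{H^{(1)}}(\xi)^2&\le d_{[H,A]}(\xi)^2+2\,d_H(\xi')^2&&\text{for all subgroups }H\supseteq A.
\end{align*}
\end{thm}

\begin{proof}
The $A^{(1)}$-invariant vectors form a representation of $G/A^{(1)}$. Let $\zeta$ be the projection of~$\xi$ to this space, so $\|\pi(g)\zeta-\zeta\|\le\|\pi(g)\xi-\xi\|$. Form $\zeta^\sharp$ with respect to~$A^{ab}$, and let $\xi'$ be the direct sum of $\zeta^\sharp$ and a vector of length $\|\xi-\zeta\|$ in the trivial representation. Lemma~\ref{Kernels} gives the first inequality. Proposition~\ref{Return}(1) gives the second with $\zeta$ in place of~$\xi$. Since $[A,A]\subseteq[H,A]\subseteq H^{(1)}$, replacing $\zeta$ by~$\xi$ adds $\|\xi-\zeta\|^2$ to both sides.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Main}]
$(1\Rightarrow2)$ We have $[H,A]\subseteq H^{(1)}$.

$(2\Rightarrow1)$ Let $(\xi_n)$ be almost invariant. The vectors $\xi_n'$ of Theorem~\ref{Compare} form an almost-invariant sequence for $G/A$, so $d_H(\xi'_n)\to0$. By~(2), $d_{[H,A]}(\xi_n)\to0$. Hence $d_{H^{(1)}}(\xi_n)\to0$. We have not used that $A$ is abelian.

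$(2\Leftrightarrow3)$ By Theorem~\ref{Abelian}, (2) says that $r_*\mu_n(\dual A^H)\to1$ for all admissible sequences. By Lemma~\ref{Improve}, it suffices to test sequences of $H$-invariant measures.
\end{proof}

\begin{rem}
The first inequality of Theorem~\ref{Compare} holds for each~$g$ separately. So the proof of $(1\Leftrightarrow2)$ applies equally to the triples ``with approximation'' of \cite[Thm.~4.1]{CMS}, in which vectors are only assumed to be almost invariant under a given subgroup of~$G$.
\end{rem}

\section{Proofs of the other results in the Introduction}\label{IntroPf}

\begin{proof}[\bf Proof of Corollary~\ref{NilpCriterion}]
Combine Theorem~\ref{CMS}(2) with Theorem~\ref{Abelian}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{Serre}]
By projecting to the $A$-invariant vectors, we see that $G$ has Property~(T) if and only if $(G,A)$ has \relT. Invariant measures that converge to~$\delta_1$ form an admissible sequence. If they vanish on $\ker r$, then Theorem~\ref{Abelian} shows that $(G,A)$ does not have \relT.

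Conversely, suppose $(G,A)$ does not have \relT. Theorem~\ref{Abelian} and Lemma~\ref{Improve} give an admissible sequence of $G$-invariant measures for which the mass of $\ext\smallsetminus\ker r$ is bounded away from~$0$. Restrict the measures to this invariant set and normalize them. They still converge to~$\delta_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Constant}]
Let $\epsilon=\sup_{g\in Q}\|\pi(g)\xi-\xi\|$. If the Kazhdan constants on the right are positive, Theorem~\ref{Compare} gives
\[d_{H^{(1)}}(\xi)^2\le\kappa(G,[H,A];Q)^{-2}\epsilon^2+2\,\kappa(G/A,H/A;Q)^{-2}\cdot2\epsilon^2.\]
Under~\eqref{star}, Proposition~\ref{Return}(3) removes the first term. Optimality is shown in Example~\ref{Dihedral}.
\end{proof}

In the next two proofs, $N=N_1\supseteq N_2\supseteq\dots\supseteq N_{c+1}=\{e\}$ are the closures of the terms of the descending central series.

\begin{proof}[\bf Proof of Theorem~\ref{NilpConstant}(1)]
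We may assume $c\ge2$. Let $A=N_c$. By induction, it suffices to show $\theta(G/A,N/A;Q)\le2\,\theta(G,N;Q)$. The function $f(x)=2\max(x,0)^2-1$ is convex, and satisfies $f(x)\le x$ on $[-1,1]$ and $\arccos f(x)\le2\arccos x$. So it suffices to prove the following.

\smallskip\noindent\emph{If $\varphi$ is the coefficient of a unit vector~$\xi$ in a representation of~$G$ without $N$-invariant vectors, then $\re\psi\ge f(\re\varphi)$ for the coefficient~$\psi$ of some unit vector in a representation of $G/A$ without $N$-invariant vectors.}

\smallskip
Decompose the representation into the $A$-invariant vectors and their orthogonal complement. By convexity of~$f$, we may treat the two summands separately. On the first, take $\psi=\varphi$. On the second, $d_{N^{(1)}}(\xi)=1$, and $[N,A]$ is trivial. So Proposition~\ref{Return}(1) shows that $s=M_N(\varphi^\sharp)\le\frac12$. Let $\psi$ be the coefficient of the normalized projection of~$\xi^\sharp$ to the orthogonal complement of the $N$-invariant vectors. This complement is $G$-invariant, so $\varphi^\sharp\le s+(1-s)\re\psi$. Therefore
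\[1-\re\psi\le\frac{1-\varphi^\sharp}{1-s}\le2\,(1-|\varphi|^2),\]
which gives $\re\psi\ge f(\re\varphi)$. For equality, see Example~\ref{Dihedral}.
\end{proof}

The bound for connected groups does not use induction. Only one layer of the central series needs a tensor square. All the deeper layers descend to $G/N^{(1)}$ in a single step, with no loss.

\begin{proof}[\bf Proof of Theorem~\ref{NilpConstant}(2)]
Each $N_k$ is connected and locally compact. A connected, locally compact, abelian group is the product of some $\RR^d$ with a compact, connected group. So it is divisible, and its dual is the product of $\RR^d$ with a torsion-free, discrete group \cite[Thms.~9.14 and~24.25]{HR}.

Let $\xi$ be a vector in a unitary representation~$\pi$ of~$G$. Let $\hil_k$ be the orthogonal complement of the $N_k$-invariant vectors inside the $N_{k+1}$-invariant vectors. This is a representation~$\pi_k$ of $G/N_{k+1}$. If $\xi_k$ is the component of~$\xi$ in~$\hil_k$, then $d_N(\xi)^2=\sum_{k=1}^c\|\xi_k\|^2$. For each~$k$, we find a vector~$\eta_k$ in a representation~$\sigma_k$ of $G/N_2$, such that
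\begin{equation}\label{layers}
d_N(\eta_k)\ge\|\xi_k\|,\qquad
\|\sigma_k(g)\eta_k-\eta_k\|\le\sqrt2\,\|\pi_k(g)\xi_k-\xi_k\|\quad(g\in G).
\end{equation}
The desired inequality then follows by applying the definition of $\kappa(G/N_2,N/N_2;Q)$ to $\bigoplus_k\eta_k$.

For $k=1$, take $\eta_1=\xi_1$.

For $k=2$, let $H=N/N_3$ and $A=N_2/N_3$. Then $H$ is divisible, being a central extension of one divisible group by another. Take $\eta_2=\xi_2^\sharp$, and apply Lemma~\ref{Kernels} and Proposition~\ref{Return}(2).

For $k\ge3$, let $H=N/N_{k+1}$ and $A=N_{k-1}/N_{k+1}$. Since $[N_2,N_{k-1}]\subseteq N_{k+1}$, the group~$A$ is abelian and is centralized by~$N_2$. So $\eta_k=\xi_k^\flat$ lies in a representation of $G/N_2$. Also, $[H,A]$ is dense in $N_k/N_{k+1}$, so $d_{[H,A]}(\xi_k)=\|\xi_k\|$. Thus \eqref{layers} follows from Lemma~\ref{Kernels} and Proposition~\ref{Return}(3), once we verify~\eqref{star}.

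Let $h\in H$ and $\lambda\in\dual A$. Since $[H,A]$ is central in~$H$, the character $\chi=(h\lambda)\lambda^{-1}$ is trivial on $[H,A]$, so it is fixed by~$H$. Hence $h^j\lambda=\lambda\chi^j$. If $\chi\ne1$, this sequence leaves every compact subset of~$\dual A$, because $A$ is connected. By Poincar\'e recurrence, the support of any finite $h$-invariant measure consists of fixed points of~$h$. This proves~\eqref{star}. Optimality is shown in Example~\ref{Weil}.
\end{proof}

\begin{eg}\label{Dihedral}
For $c\ge1$, let $Q=\{s,t\}$ consist of the reflections of the plane in two lines that meet at the angle $\alpha_c=180^\circ/2^c$. They generate a dihedral group~$D_c$ of order $2^{c+1}$ and class~$c$. A unit vector on the bisector is moved through the angle~$\alpha_c$ by each of them, so $\theta(D_c,D_c;Q)\le\alpha_c$.

Every nontrivial character~$\chi$ of $D_c^{ab}=D_1$ has $\chi(s)+\chi(t)\le0$, so $\theta(D_1,D_1;Q)=90^\circ$. Theorem~\ref{NilpConstant}(1) now gives $\theta(D_c,D_c;Q)\ge\alpha_c$. So equality holds in that theorem.

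For $c\ge2$, take $G=H=D_c$, and let $A$ be the center, so $G/A=D_{c-1}$. The plane has no nonzero $H^{(1)}$-invariant vector. Hence
\[\frac{\kappa(G,H^{(1)};Q)}{\kappa(G/A,H/A;Q)}\le\frac{\sin(\alpha_c/2)}{\sin\alpha_c}\longrightarrow\frac12\qquad(c\to\infty).\]
Since $[H,A]$ is trivial, both constants in Theorem~\ref{Constant} are optimal.
\end{eg}

\begin{eg}\label{Weil}
Let $N$ be the Heisenberg group of dimension $2n+1$, and let $G=\mathrm{Mp}(2n,\RR)\ltimes N$. Let $K$ be the inverse image of $\mathrm U(n)$ in the metaplectic group, and let $a_t$ be the one-parameter subgroup that lifts $\operatorname{diag}(e^tI_n,e^{-t}I_n)$. For fixed~$t$, put $Q=\{ka_tk^{-1}\mid k\in K\}$.

The Schr\"odinger representation of~$N$ on $L^2(\RR^n)$ extends to~$G$. In it, $a_t$ acts by unitary dilation, and the standard Gaussian~$\xi$ is an eigenvector for~$K$ \cite[Chap.~4]{Folland}. So the coefficient of the unit vector~$\xi$ equals $(\cosh t)^{-n/2}$ on all of~$Q$, and
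\[\kappa(G,N;Q)^2\le2-2(\cosh t)^{-n/2}=\tfrac n2t^2+O(t^4).\]

Now let $\varphi$ be the coefficient of a unit vector in a representation of $G/N^{(1)}$ without $N$-invariant vectors. Identify the dual of $N^{ab}$ with $\RR^{2n}$ by the symplectic form. The spectral measure~$\nu$ is carried by $\RR^{2n}\smallsetminus\{0\}$. For $g\in Q$ and $w(x)=(|x|/|g^{-1}x|)^n$, the inequality between arithmetic and geometric means gives
\[|\varphi(g)|\le\varphi^\flat(g)\le\frac12\int w\,d\nu+\frac12\int\frac{d(g\nu)}w
=\frac12\int\Bigl(\frac{|x|^n}{|g^{-1}x|^n}+\frac{|x|^n}{|gx|^n}\Bigr)d\nu(x).\]
Put $g=ka_tk^{-1}$, and average over~$K$, which is transitive on the unit sphere. The right side becomes the average $\Xi(t)=\Xi(-t)$ of $|a_tu|^{-n}$ over unit vectors~$u$. So $|\varphi(g)|\le\Xi(t)$ for some $g\in Q$.

Write $u=(u_1,u_2)\in\RR^n\times\RR^n$. Then $|a_tu|^2=\cosh2t+y\sinh2t$, where $y=|u_1|^2-|u_2|^2$ has mean~$0$ and variance $1/(n+1)$. Therefore
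\[\Xi(t)=1-nt^2+\frac{n(n+2)}{2(n+1)}\,t^2+O(t^3)=1-\frac{n^2}{2(n+1)}\,t^2+O(t^3),\]
and
\[\kappa(G/N^{(1)},N^{ab};Q)^2\ge2-2\,\Xi(t)=\frac{n^2}{n+1}\,t^2+O(t^3).\]
Letting $t\to0$ shows that a constant valid for this~$N$ is at most $\sqrt{(n+1)/(2n)}$. This tends to $1/\sqrt2$ as $n\to\infty$.
\end{eg}

\section{The case of subsets}\label{Subsets}

The version of Theorem~\ref{CMS}(1) for subsets \cite[Thm.~8.6]{CMS} needs a more complicated hypothesis on measures. Here, too, there is an exact condition. Put $[x,y]=x^{-1}y^{-1}xy$, and $\comm ST=\{[x,y]\mid x\in S,\ y\in T\}$.

\begin{thm}
Let $A$ be a closed, abelian, normal subgroup of a locally compact group~$G$, and let $S$ be a nonempty union of cosets of~$A$. If $(G/A,S/A)$ has \relT, then the following are equivalent:
\begin{enumerate}
\item $(G,\comm SS)$ has \relT.
\item $(G,\comm SA)$ has \relT.
\item $\inf_{s\in S}r_*\mu_n(\dual A^s)\to1$ for every admissible sequence, where $\dual A^s$ is the fixed set of~$s$.
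\end{enumerate}
\end{thm}

\begin{proof}
The set $[s,A]=\{[s,a]\mid a\in A\}$ is a subgroup of~$A$, with annihilator~$\dual A^s$. So $(2\Leftrightarrow3)$ follows from \eqref{dist}, \eqref{spectral}, and Propositions~\ref{ToVectors} and~\ref{ToMeasures}. Also, $(1\Rightarrow2)$ holds because $[s,a]=[s,sa]$.

For $(2\Rightarrow1)$, we adapt \cite[Lem.~8.4]{CMS}. Let $\xi$ be a unit vector, let $s_1,s_2\in S$, and put $\zeta=P(\dual A^{s_1}\cap\dual A^{s_2})\xi$. Then $\|\xi-\zeta\|\le\sum_id_{[s_i,A]}(\xi)$. Taking $\rho=\nu_\zeta$, let $c_i=(\pi(s_i)\zeta\mid\zeta)$, extended by~$0$ outside $\dual A^{s_1}\cap\dual A^{s_2}$. We may assume $|c_i|\le1$. Through~$P$, the function~$c_i$ acts as a contraction that commutes with $\pi(s_1)$ and~$\pi(s_2)$. Moreover,
\[\epsilon_i^2:=\|\pi(s_i)\zeta-c_i\zeta\|^2=\int(1-|c_i|^2)\,d\rho
\le1-\varphi_\xi^\sharp(s_i)=\tfrac12\|\pi^\sharp(s_i)\xi^\sharp-\xi^\sharp\|^2.\]
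Both $\pi(s_1s_2)\zeta$ and $\pi(s_2s_1)\zeta$ are within $\epsilon_1+\epsilon_2$ of $c_1c_2\zeta$. Hence
\[\|\pi([s_1,s_2])\xi-\xi\|\le\sum\nolimits_{i=1}^2\Bigl(2\,d_{[s_i,A]}(\xi)+\sqrt2\,\|\pi^\sharp(s_i)\xi^\sharp-\xi^\sharp\|\Bigr).\]
Along an almost-invariant sequence, the right side tends to~$0$ uniformly in $s_1,s_2\in S$, by~(2) and \relT\ for $(G/A,S/A)$.
\end{proof}

\section{Observations on split and non-split extensions}\label{Other}

\begin{rem}\label{Split}
Suppose $G=R\ltimes A$. Sending $\lambda\in\dual A$ to the function $ax\mapsto\overline{\lambda(a)}$ (for $a\in A$ and $x\in R$) defines a continuous, equivariant section of~$r$ that is a homomorphism. So the images of admissible sequences are precisely the sequences $(\nu_n)$ of probability measures on~$\dual A$ with $\nu_n\to\delta_1$ weakly and $\|g\nu_n-\nu_n\|\to0$ uniformly on compact sets. Thus $\ext$ may be replaced by~$\dual A$ in Theorems~\ref{Abelian} and~\ref{Main}. For $B=A$, Theorem~\ref{Abelian} then becomes the equivalence of $(\neg\mathrm T)$ and~$(\mathrm P)$ in \cite[Thm.~1]{CT}.
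\end{rem}

The next example shows that this replacement is impossible in general.

\begin{eg}\label{NoModule}
The universal cover~$\Gamma$ of $\mathrm{Sp}(4,\RR)$ has Property~(T) \cite[Ex.~1.7.13(ii)]{BHV}. Conjugation by $\operatorname{diag}(1,1,-1,-1)$ lifts to an involution of~$\Gamma$ that inverts $A=\pi_1(\mathrm{Sp}(4,\RR))\cong\ZZ$. Let $G=(\ZZ/2\ZZ)\ltimes\Gamma$ and $G_1=(G/A)\ltimes A$. These two extensions have the same quotient, which has Property~(T), and the same action on~$A$. The pair $(G,G^{(1)})$ has \relT, since $G$ has Property~(T). The pair $(G_1,G_1^{(1)})$ does not, since $G_1$ maps onto the infinite dihedral group.
\end{eg}

For countable groups, the non-split problem is nevertheless equivalent to a split problem for a larger module. Let $I_G$ and $I_A$ be the augmentation ideals of $\ZZ G$ and~$\ZZ A$, and let $W=I_G/I_AI_G$. This is the $G/A$-module that occurs in the Magnus embedding. It contains~$A$, via $a\mapsto a-1$.

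\begin{cor}
Let $A$ be an abelian, normal subgroup of a countable group~$G$. For every subgroup $B\subseteq A$, the pair $(G,B)$ has \relT\ if and only if $\bigl((G/A)\ltimes W,B\bigr)$ has \relT.
\end{cor}

\begin{proof}
The compact group $\U/\TT=\TT^G/\TT$ is dual to~$I_G$. Its subgroup~$\ext$ of $A$-fixed points is therefore dual to~$W$. Under this duality, $r(\phi)$ is the inverse of the restriction of~$\phi$ to $A\subseteq W$. By Remark~\ref{Split}, Theorem~\ref{Abelian} gives the same condition for both pairs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} B.~Bekka and Y.~Guivarc'h, \emph{On the spectral theory of groups of affine transformations of compact nilmanifolds}, arXiv:1106.2623.

\bibitem{BHV} B.~Bekka, P.~de la Harpe, and A.~Valette, \emph{Kazhdan's Property (T)}, Cambridge Univ. Press, 2008.

\bibitem{Burger} M.~Burger, \emph{Kazhdan constants for $\mathrm{SL}(3,\ZZ)$}, J. Reine Angew. Math. 413 (1991), 36--67.

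\bibitem{CMS} I.~Chatterji, D.~W.~Morris, and R.~Shah, \emph{Relative Property (T) for nilpotent subgroups}, Doc. Math. 23 (2018), 353--382; arXiv:1702.01801.

\bibitem{CW} A.~Connes and B.~Weiss, \emph{Property T and asymptotically invariant sequences}, Israel J. Math. 37 (1980), 209--210.

\bibitem{Cornulier} Y.~Cornulier, \emph{Relative Kazhdan property}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 301--333.

\bibitem{CT} Y.~Cornulier and R.~Tessera, \emph{A characterization of relative Kazhdan Property T for semidirect products with abelian groups}, Ergodic Theory Dynam. Systems 31 (2011), 793--805.

\bibitem{DV} G.~Dumas and I.~Vergara, \emph{Relative property (T) for uniformly bounded representations}, arXiv:2609.00417.

\bibitem{EJK} M.~Ershov, A.~Jaikin-Zapirain, and M.~Kassabov, \emph{Property (T) for groups graded by root systems}, Mem. Amer. Math. Soc. 249 (2017); arXiv:1102.0031.

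\bibitem{Folland} G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Princeton Univ. Press, 1989.

\bibitem{HR} E.~Hewitt and K.~A.~Ross, \emph{Abstract Harmonic Analysis I}, 2nd ed., Springer, 1979.

\bibitem{Ioana} A.~Ioana, \emph{Relative property (T) for the subequivalence relations induced by the action of $\mathrm{SL}_2(\ZZ)$ on $\TT^2$}, Adv. Math. 224 (2010), 1589--1617.

\bibitem{Jolissaint} P.~Jolissaint, \emph{On Property (T) for pairs of topological groups}, Enseign. Math. 51 (2005), 31--45.

\bibitem{Moore} C.~C.~Moore, \emph{Group extensions and cohomology for locally compact groups III}, Trans. Amer. Math. Soc. 221 (1976), 1--33.

\bibitem{NPS} R.~Nicoara, S.~Popa, and R.~Sasyk, \emph{On $\mathrm{II}_1$ factors arising from $2$-cocycles of w-rigid groups}, J. Funct. Anal. 242 (2007), 230--246.

\bibitem{Sabatini} L.~Sabatini, \emph{Cayley graphs of quasirandom groups}, arXiv:2606.03801.

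\end{thebibliography}
\end{document}
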